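\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Characterizing the Worst-Case Accuracy of the Leave-One-Out Estimate for Support Vector Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the leave-one-out estimate of the error rate of the soft-margin support vector machine (SVM). This estimate is nearly unbiased, and a regularized SVM is uniformly stable, so it is natural to expect a distribution-free guarantee like those known for nearest neighbour rules. We show that no such guarantee exists. We construct a single distribution on the unit ball of a Hilbert space under which the SVM attains the Bayes risk with probability tending to one, while its leave-one-out estimate fails to converge. For all sample sizes in infinitely many intervals $[N,2N]$, the estimate is too large by a constant about half of the time and too small by a constant the other half. The same distribution works for fixed, vanishing and data-dependent regularization, and $k$-fold cross-validation with growing folds is consistent for it. In dimension $d$, we show that the worst-case error of the estimate, averaged over sample sizes in $[N,2N]$, is of exact order $\min\{1,\sqrt{d/N}\}$. Thus, in the worst case, leaving one out is no more accurate for the SVM than reporting the training error.
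\end{abstract}

\section{Introduction}

We are interested in estimating the error rate of a classifier from the data used to train it. Let $S=\{(X_i,Y_i)\}_{i=1}^n$ be an i.i.d.\ sample with labels $Y_i\in\{-1,1\}$, and let $g_S$ be the classifier that a learning rule fits to $S$. Our target is
\[
L_n:=\PP(g_S(X)\neq Y\mid S),
\]
where $(X,Y)$ is an independent test point.

The training error is a poor estimate of $L_n$ whenever the rule is flexible enough to overfit. The classical remedy is to evaluate each point with a classifier that has not seen it. Writing $S^{(i)}$ for the sample with its $i$-th point removed, the leave-one-out (or deleted) estimate is
\[
\hat L_n:=\frac1n\sum_{i=1}^n\one\{g_{S^{(i)}}(X_i)\neq Y_i\}.
\]
It satisfies $\E[\hat L_n]=\E[L_{n-1}]$ for every distribution \citep{LB69}.

This identity has a central place in the theory of the support vector machine \citep{CV95}. It underlies the classical bounds on the expected error of the SVM and of related kernel methods \citep{VC00,Zhang03}. It has also motivated a large literature on computing or bounding $\hat L_n$ and on using it to tune the SVM \citep{Joachims00,CP01,CVBM02}. However, an identity between expectations does not say whether $\hat L_n$ is close to $L_n$ on the sample at hand.

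Guarantees of the latter kind come from three sources. First, \citet{RW78} and \citet{DW79a,DW79b} proved distribution-free bounds for nearest neighbour and other local rules and for certain potential function rules; see also Chapter 24 of \citet{DGL96}. Second, \citet{KR99} proved ``sanity-check'' bounds, of order roughly $\sqrt{d/n}$, for training error minimization over a class of VC dimension $d$. They also gave counterexamples, based on rules designed for the purpose, and left open both the sharpness of their bounds and the behaviour of algorithms used in practice. Third, \citet{BE02} showed that a regularized SVM is uniformly stable. This gives dimension-free bounds for Lipschitz losses, but not a two-sided bound for the error rate. More recent work gives guarantees in high dimensions under assumptions on the covariates \citep{RZM20}, and lower bounds for cross-validation based on the majority rule \citep{NUW26}. To our knowledge, it has remained open whether $\hat L_n-L_n\to0$ for the SVM under every distribution with bounded covariates, even at a fixed level of regularization.

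In this article we answer this question in the negative. We exhibit one distribution for which $L_n$ equals the Bayes risk with probability tending to one, and yet $|\hat L_n-L_n|$ is bounded away from zero with high probability on infinitely many intervals $N\le n\le 2N$ (Theorem \ref{thm:single}). We also determine how the error depends on the dimension. On average over such an interval, its worst-case order in $\R^d$ is exactly $\min\{1,\sqrt{d/N}\}$ (Theorem \ref{thm:rate}). So the sanity-check rate is attained by a standard algorithm, and this happens even in the regime where that algorithm is uniformly stable.

Rules that depend on a parity of the data are the usual counterexamples for cross-validation (see, e.g., \citealp{KR99}). Our main task is to make the SVM behave like such a rule. We do this by encoding the gates of a circuit as training points. That linear inequalities can simulate circuits goes back to \citet{DLR79}, and \citet{GJM12} embedded a hard linear program in an SVM. The new difficulty here is that the training points are sampled at random. They appear with random multiplicities, and a constant fraction of the gates are missing, but the circuit must still respond exactly to the deletion of a single point.

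\section{Leave-one-out estimates for stable classifiers}\label{sec:stable}

We first recall what stability gives. For a symmetric learning rule and a loss with values in $[0,1]$, let $\beta_n$ be the expected absolute change in the loss at a test point when one training point is deleted.

\begin{theorem}[\citealp{RW78,DW79a}; see Lemma 9 of \citealp{BE02}]\label{thm:known}
The mean squared difference between the leave-one-out loss and the test loss is at most an absolute constant times $1/n+\beta_n$.
\end{theorem}

Consider an SVM with no intercept, covariates in the unit ball, and regularization level $\lambda$. Deleting a point changes its real-valued predictions by at most $1/(\lambda n)$ \citep{BE02}. For a bounded Lipschitz loss and fixed $\lambda$, Theorem \ref{thm:known} therefore gives a dimension-free error of order $n^{-1/2}$.

The misclassification loss is not Lipschitz, and this argument says nothing about test points whose predictions are within $1/(\lambda n)$ of zero. A gap of this kind need not be fatal. For example, \citet{DW79b} impose no margin condition, and instead use the randomness of the sample to show that the sign of the prediction rarely changes. Our results show that no argument can do the same for the SVM.

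\section{Setting and assumptions}\label{sec:setting}

The covariates lie in a separable Hilbert space, either $\R^d$ or $\ell_2$. Given a training set $U$ and a cost parameter $C>0$, the SVM solves
\begin{equation}\label{eq:svm}
\min_{w,b}\ \frac12\|w\|^2+C\sum_{(x,y)\in U}\bigl(1-y(\ip{w}{x}+b)\bigr)_+
\end{equation}
and outputs $g_U(x):=\sign(\ip wx+b)$, where $\sign(0)=1$. The optimal $w$ is unique. If the optimal $b$ is not, we take the one of smallest absolute value. Our theorems and proofs apply without change if $b$ is fixed at zero.

The regularization level corresponding to $C$ is $\lambda=1/(nC)$. Our lower bounds assume that $C\ge200/n$, that is, $\lambda\le1/200$. This includes fixed $\lambda$, vanishing $\lambda$, and the common default of fixed $C$. Some restriction is needed for the hinge to play any role: with no intercept, covariates in the unit ball and $\lambda>1$, the solution is simply $w=C\sum_iY_iX_i$. Until Section \ref{sec:tuning}, the same value of $C$ is used for $S$ and for each $S^{(i)}$. We make no attempt to optimize constants.\\

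\noindent\textbf{Additional notation:} We write $t_+:=\max\{t,0\}$. The symbols $c,c',c_1,c_2,\dots$ denote positive absolute constants. We split vectors as $x=(x_0,x')$ and $w=(w_0,w')$, where $x_0$ and $w_0$ are the first coordinates.

\section{Results}

\subsection{The leave-one-out estimate in dimension $d$}\label{sec:finite}

The distributions in our lower bounds are mixtures of the following kinds of points. The vectors $a,h,g$ will be specified later and have norm at most $1/2$, so all covariates lie in the unit ball.
\begin{center}
\begin{tabular}{llll}
Kind & Probability & Covariate & Label\\ \hline
positive anchor & $0.45$ & $(1/2,0)$ & $+1$ with probability $2/3$\\
negative anchor & $0.45$ & $(-1/2,0)$ & $-1$ with probability $2/3$\\
probe & $0.04$ & $(0,a)$ & a fair sign, independent of $a$\\
driver & $0.02$ & $(1/4,h)$ & $+1$\\
gate & $0.04$ & $(1/2,g)$ & $+1$
\end{tabular}
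\end{center}
Every classifier errs on exactly half of the probability mass of the probes. Hence the Bayes risk is $L^*:=0.32$, and it is attained by any classifier that labels the other points by $\sign(x_0)$.

Call $S$ \emph{balanced} if each of the four possible anchor observations appears within $n/200$ of its expected number of times. Our first lemma shows that the anchors then hold the gates at the kink of the hinge loss, which turns \eqref{eq:svm} into a problem that does not involve $C$. For a training set $U$, define
\begin{equation}\label{eq:hom}
u(U):=\operatorname*{argmin}_u\ \frac12\|u\|^2-\sum_{\text{probes}}y\ip au-\sum_{\text{drivers}}\ip hu+\sum_{\text{gates}}(-\ip gu)_+,
\end{equation}
where the sums run over the points of $U$, with multiplicity.

\begin{lemma}\label{lem:reduce}
Let $n\ge200$ and $C\ge200/n$. Suppose that $S$ is balanced, and let $U$ be $S$ or one of the $S^{(i)}$.
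\begin{enumerate}
\item Every solution of \eqref{eq:svm} has $w_0=2$ and $b=0$, and $w'$ minimizes
\begin{equation}\label{eq:reduced}
\frac12\|w'\|^2+C\Bigl[\sum_{\textup{probes}}(1-y\ip a{w'})_++\sum_{\textup{drivers}}(\tfrac12-\ip h{w'})_++\sum_{\textup{gates}}(-\ip g{w'})_+\Bigr].
\end{equation}
\item If the probe and driver vectors have norm at most $\delta$, where $8nC\delta\le1$, then $\|w'\|\le1/4$ and $w'=Cu(U)$. In particular, $g_U$ labels every point that is not a probe by $\sign(x_0)$, and has error rate $L^*$.
\end{enumerate}
\end{lemma}

So the test error is constant, and it remains to control how the probes are classified. Fix integers $1\le K\le N$ and let $m:=\lceil\log_2(K+1)\rceil$. We use the following types of probes and gates.
\begin{itemize}
\item Each probe belongs to one of the \emph{cells} $j=0,\dots,K$ and has the vector $a_j$. Given that a point is a probe, its cell is $0$ with probability $1/2$ and is otherwise uniform on $\{1,\dots,K\}$.
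\item The gates are called $\mathsf R_j,\mathsf T_j$ for $0\le j\le K$ and $\mathsf Q_k^+,\mathsf Q_k^-$ for $1\le k\le m$. We call $\mathsf R_0$, $\mathsf T_0$ and the $\mathsf Q_k^\pm$ \emph{essential}. Given that a point is a gate, it is uniform over the $2m+2$ essential gates with probability $1/2$ and is otherwise uniform over the remaining $2K$ gates.
\end{itemize}
A training set $U$ is \emph{complete} if it contains a driver and every essential gate. Cell $j$ is \emph{wired} if $U$ contains both $\mathsf R_j$ and $\mathsf T_j$. Let $D_j(U)$ be the sum of the labels of the probes in cell $j$, and define
\[
\kappa(U):=\#\{j:\mathsf T_j\in U\}-\#\{j:\text{cell $j$ is wired and }D_j(U)\ge1\},\qquad s(U):=(-1)^{\kappa(U)}.
\]
The next lemma is the main step. It shows that the SVM can be made to take a majority vote in each cell and to break ties with the global parity $s(U)$.

\begin{lemma}\label{lem:program}
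There are probe, driver and gate vectors in $\R^{3K+m+4}$ of norm at most one, and a number $\gamma>0$, with the following property. For every complete $U$ with at most $2N$ points and every cell $j$, we have $|\ip{a_j}{u(U)}|\ge\gamma$ and
\begin{equation}\label{eq:rule}
\sign\ip{a_j}{u(U)}=\begin{cases}\sign D_j(U)&\text{if }D_j(U)\ne0,\\ s(U)&\text{if }D_j(U)=0.\end{cases}
\end{equation}
\end{lemma}

We outline the idea here and give the full proof in Appendix \ref{app:program}.

\begin{proof}[Proof sketch of Lemma \ref{lem:program}]
The probes set a coordinate $v_j$ to $D_j$, and the drivers set a coordinate $o$ to a value in $(0,1/2]$. Each gate penalizes the violation of one linear inequality:
\begin{equation}\label{eq:gates}
\mathsf R_j:\ r_j\ge v_j-o,\qquad \mathsf T_j:\ t_j\ge o-r_j,\qquad \mathsf Q_k^\pm:\ q_k\ge\pm(q_{k-1}-2^{m-k}o),
\end{equation}
where $q_0$ is shorthand for $\sum_jt_j$. We place these coordinates at widely separated scales, so that later ones have almost no effect on earlier ones. Each coordinate then takes the smallest non-negative value allowed by the gates that are present. Whichever of the $\mathsf R_j$ and $\mathsf T_j$ are missing, each $t_j$ is $0$ or $o$, and $q_0=\kappa o$. The gates $\mathsf Q_k^\pm$ repeatedly fold this number, as in the sawtooth construction of \citet{Telgarsky16}, until $2q_m-o=(-1)^\kappa o$. Finally, a probe reads $v_j$ plus a tiny multiple of $2q_m-o$. In a tied cell the gate $\mathsf R_j$ is slack, so $v_j$ is exactly zero and the tiny term decides the label.
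\end{proof}

We now compute the leave-one-out estimate for $N\le n\le2N$. Write $D_j=D_j(S)$, and let $j(i)$ be the cell of probe $i$. Call probe $i$ \emph{pivotal} if $D_{j(i)}=Y_i$, so that deleting it creates a tie. For a pivotal probe with $j(i)\ge1$, set $\omega_i:=-1$ if $Y_i=1$ and its cell is not wired, and $\omega_i:=1$ otherwise. For all other points set $\omega_i:=0$. Define
\begin{align*}
W_n&:=\frac1{2n}\sum_{i=1}^n\omega_i,\\
B_n&:=\frac1n\#\{\text{anchors with }Y_i\ne\sign(X_{i,0})\}+\frac1n\sum_{\text{probes }i}\Bigl(\one\{Y_i(D_{j(i)}-Y_i)<0\}+\tfrac12\one\{D_{j(i)}=Y_i\}\Bigr).
\end{align*}
Let $G$ be the event that $S$ is balanced, that it contains at least two drivers and two copies of each essential gate, and that $|D_0|\ge2$. On $G$, every $S^{(i)}$ is complete. We say that the fits are \emph{regular} if, for every $i$, the label $g_{S^{(i)}}(X_i)$ equals $\sign(X_{i,0})$ when point $i$ is not a probe, and is given by the right-hand side of \eqref{eq:rule} with $U=S^{(i)}$ when it is.

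\begin{lemma}\label{lem:decomp}
Let $1\le K\le N\le n\le2N$, with $N$ larger than an absolute constant.
\begin{enumerate}
\item If $G$ occurs and the fits are regular, then $\hat L_n=B_n+s(S)W_n$.
\item Reversing the labels of the probes in cell $0$ preserves the law of $S$ and the event $G$. On $G$, it preserves $B_n$ and $W_n$ and changes the sign of $s(S)$.
\item $\E[W_n]\ge c_1\sqrt{K/N}$ and $\PP(G^c)\le c_2/\sqrt N$.
\end{enumerate}
\end{lemma}

In words, the errors made on pivotal probes do not average out, because they are all governed by one sign $s(S)$. Combining these lemmas with a matching upper bound gives the main result of this section.

\begin{theorem}\label{thm:rate}
There are absolute constants $c,c',d_0>0$ such that the following hold for all $d,N\ge d_0$.
\begin{enumerate}
\item For every $C>0$ and every distribution on $\R^d\times\{-1,1\}$,
\[
\frac1N\sum_{n=N+1}^{2N}\E|\hat L_n-L_n|\le c'\min\{1,\sqrt{d/N}\}.
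\]
\item For every $\bar C<\infty$ there is a distribution with covariates in the unit ball of $\R^d$ such that, for every $C\in[200/N,\bar C]$ and every $n\in[N,2N]$,
\[
\E|\hat L_n-L_n|\ge c\min\{1,\sqrt{d/N}\}.
\]
\end{enumerate}
\end{theorem}

The upper bound follows the argument of \citet{KR99}, with an average over $n$ taking the place of their error stability assumption. The training error satisfies the same bound by uniform convergence. The lower bound shows that leaving one out cannot improve on it.

Some averaging is needed in the first part, since it is easy to break the estimate at one isolated sample size. Take $d=1$ and no intercept. For small $\delta>0$, let $(X,Y)$ equal $((n-3/2)\delta,-1)$ with probability $1/n$ and $(\delta,1)$ otherwise. Then $w=C\sum_iY_iX_i$. With probability at least $1/e$ the sample contains exactly one negative point, in which case $L_n=1/n$ and $\hat L_n=1$. That example relies on a jump in the learning curve at $n$. In contrast, the second part of Theorem \ref{thm:rate} holds throughout $[N,2N]$, and the learning curve there is essentially flat.

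\subsection{Extension to a single distribution}\label{sec:single}

The distribution in Theorem \ref{thm:rate} depends on $N$, so that result does not yet rule out consistency under every fixed distribution. To do this we will use the construction with $K=N$. In this case the two terms in Lemma \ref{lem:decomp} concentrate.

\begin{lemma}\label{lem:conc}
Let $K=N\to\infty$. Then, uniformly over $n\in[N,2N]$, both $B_n-L^*$ and $W_n-\E[W_n]$ converge to zero in probability.
\end{lemma}

It is not enough to mix the distributions for a sequence $N_1<N_2<\cdots$, because the mixture weights, and hence the errors, would tend to zero. Instead, we let every probe, driver and gate take part in all of the constructions at once, in orthogonal subspaces and at decreasing scales. At sample size $N_\ell$ the later constructions are too small to matter. The earlier ones are switched off by rare points that force their coordinates to be exactly zero. This gives our main theorem.

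\begin{theorem}\label{thm:single}
There is an absolute constant $c>0$ with the following property. For any sequence $\bar C_n\in[200/n,\infty)$, there are integers $N_1<N_2<\cdots$ and a distribution with covariates in the unit ball of $\ell_2$ and Bayes risk $L^*$ such that, for every choice of cost parameters $C_n\in[200/n,\bar C_n]$:
\begin{enumerate}
\item $\PP(L_n=L^*)\to1$ as $n\to\infty$.
\item As $\ell\to\infty$, uniformly over $n\in[N_\ell,2N_\ell]$,
\[
\PP(\hat L_n\ge L^*+c)\to\frac12\qquad\text{and}\qquad\PP(\hat L_n\le L^*-c)\to\frac12.
\]
\end{enumerate}
In particular, $\hat L_n-L_n$ does not converge to zero in probability.
\end{theorem}

Taking $\bar C_n=200e^n$ gives one distribution that works for every fixed $\lambda\le1/200$, every fixed $C$, and every polynomially vanishing $\lambda_n$. By Theorem \ref{thm:known}, the quantity $\beta_n$ for the misclassification loss cannot tend to zero under this distribution, although the error rate itself does not change.

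\subsection{Data-dependent regularization}\label{sec:tuning}

In practice $C$ is tuned on the data, and it may be rescaled or tuned again after a point is deleted. This does not help. On the events used in our proofs, the error rate and the leave-one-out labels are the same for all $C$ in the stated range. We therefore obtain the following.

\begin{corollary}\label{cor:tuning}
The second part of Theorem \ref{thm:rate} and both parts of Theorem \ref{thm:single} remain true if each of the $n+1$ fits uses its own cost parameter, chosen in the stated range as an arbitrary measurable function of $S$.
\end{corollary}

\section{Other error estimates}

The error rate in Theorem \ref{thm:single} is not hard to estimate. The failure is caused by the small size of the folds.

\begin{corollary}\label{cor:folds}
Consider $k_n$-fold cross-validation under the distribution of Theorem \ref{thm:single}, with $k_n\ge2$, fold sizes differing by at most one, and $n/k_n\to\infty$. Suppose that each fit uses a deterministic cost parameter in the range allowed for its training size. Then the cross-validation estimate converges to $L^*$ in probability.
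\end{corollary}

\begin{proof}
Consider a fold of size $p$. Given the training data, its average error is a mean of $p$ independent Bernoulli variables. Its expected distance from $L^*$ is therefore at most $\PP(L_{n-p}\ne L^*)+1/(2\sqrt p)$, which tends to zero. Now average over the folds.
\end{proof}

We close with the limits of these results. The probes have extremely small margins. This is unavoidable at fixed $\lambda$, since leave-one-out estimates of bounded Lipschitz losses are then consistent (Section \ref{sec:stable}). Our results thus concern what can be guaranteed without assumptions, and do not suggest that the estimate is usually inaccurate. They also leave open what happens for a prescribed nonlinear kernel, such as the Gaussian kernel, and for the hard-margin SVM.

\appendix

\section{Proofs for Section \ref{sec:finite}}

We will repeatedly use the following scaling property of \eqref{eq:hom}. If all probe, driver and gate vectors are multiplied by $\delta>0$, then so is $u(U)$. In particular, the signs in \eqref{eq:rule} do not change.

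\subsection{Proof of Lemma \ref{lem:reduce}}

\begin{proof}
Fix $w'$ and put $\alpha:=w_0/2+b-1$ and $\beta:=w_0/2-b-1$. Then $w_0=2+\alpha+\beta$ and $b=(\alpha-\beta)/2$. We compare the objective at $(\alpha,\beta)$ with its value at $(0,0)$.

Let $n_1$ and $n_2$ be the numbers of positive anchors in $U$ with labels $+1$ and $-1$. Their total hinge loss is $n_1(-\alpha)_++n_2(2+\alpha)_+$. This exceeds its value at $\alpha=0$ by at least
\[
n_1(-\alpha)_++n_2\alpha\ \ge\ \min\{n_1-n_2,n_2\}|\alpha|\ \ge\ (0.14n-1)|\alpha|,
\]
because $S$ is balanced and $U$ omits at most one point. The negative anchors give the same bound with $\beta$ in place of $\alpha$.

There are at most $0.12n$ other points. The prediction changes by $\alpha$ at a gate, by $(3\alpha-\beta)/4$ at a driver, and by $(\alpha-\beta)/2$ at a probe. So each of their losses decreases by at most $|\alpha|+|\beta|$. Finally, $w_0^2/2-2\ge2(\alpha+\beta)$. Altogether, the objective increases by at least
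\[
\bigl(C(0.02n-1)-2\bigr)(|\alpha|+|\beta|)\ge|\alpha|+|\beta|,
\]
since $0.02n-1\ge0.015n$ and $Cn\ge200$. Hence $(w_0,b)=(2,0)$, and substituting these values gives \eqref{eq:reduced}.

For the second part, compare $w'$ with $0$ in \eqref{eq:reduced}. The gate terms are non-negative and vanish at $0$, and the other terms are $\delta$-Lipschitz. Thus $\|w'\|^2/2\le Cn\delta\|w'\|$, and so $\|w'\|\le1/4$. It follows that the probe and driver terms are affine in a neighbourhood of $w'$. By convexity, $w'$ also minimizes \eqref{eq:reduced} with the positive parts removed from those terms. Substituting $w'=Cu$ turns that objective into $C^2$ times the one in \eqref{eq:hom}, plus a constant. Lastly, the prediction at any point is $2x_0+\ip{w'}{x'}$. It has the sign of $x_0$ whenever $|x_0|\ge1/4$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:program}}\label{app:program}

\begin{proof}
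We index the coordinates of $\R^{3K+m+4}$ by the symbols $o$, $v_j,r_j,t_j$ for $0\le j\le K$, and $q_k$ for $1\le k\le m$. Give each symbol $p$ a depth $e(p)$:
\[
e(o)=e(v_j)=0,\qquad e(r_j)=1,\qquad e(t_j)=2,\qquad e(q_k)=k+2.
\]
For a parameter $\Delta\in(0,1)$, introduce the rescaled variables $z_p:=\Delta^{-e(p)}u_p$. Each gate in \eqref{eq:gates} is an inequality $z_p\ge f(z)$, where $f$ is a linear form in variables of depth less than $e(p)$. Let $\mathcal F_p(U)$ be the multiset of forms $f$ belonging to the gates in $U$ whose left-hand side is $z_p$.

\medskip\noindent\textbf{Step 1: The intended solution.} Let $U$ be complete with at most $2N$ points, of which $n_D\ge1$ are drivers. Define $z^\circ=z^\circ(U)$ in order of increasing depth by
\[
z^\circ_o:=\frac{n_D}{4N},\qquad z^\circ_{v_j}:=D_j(U),\qquad z^\circ_p:=\max\bigl(\{0\}\cup\{f(z^\circ):f\in\mathcal F_p(U)\}\bigr)\quad\text{if }e(p)\ge1.
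\]
Note that $0<z_o^\circ\le1/2$. If $\mathsf R_j\in U$ and $D_j(U)\ge1$, then $z^\circ_{r_j}\ge1-z^\circ_o\ge z^\circ_o$. Otherwise $z^\circ_{r_j}=0$. Therefore $z^\circ_{t_j}=z^\circ_o$ if $\mathsf T_j\in U$ and it is not the case that cell $j$ is wired with $D_j(U)\ge1$. In all other cases $z^\circ_{t_j}=0$. Summing over $j$ gives $\sum_jz^\circ_{t_j}=\kappa(U)z^\circ_o$.

Since $U$ contains all the gates $\mathsf Q_k^\pm$, we have $z^\circ_{q_k}=\kappa_kz^\circ_o$, where $\kappa_0:=\kappa(U)$ and $\kappa_k:=|\kappa_{k-1}-2^{m-k}|$. As $0\le\kappa_0\le K+1\le2^m$, induction gives $0\le\kappa_k\le2^{m-k}$. The parity of $\kappa_k$ changes only at the last step, $k=m$. So $\kappa_m$ equals $1$ if $\kappa(U)$ is even and $0$ otherwise, and
\begin{equation}\label{eq:parity}
2z^\circ_{q_m}-z^\circ_o=s(U)z^\circ_o.
\end{equation}

\medskip\noindent\textbf{Step 2: The vectors.} There are finitely many possible $U$, viewed as multisets of types and labels. Fix $M>0$ larger than $f(z^\circ(U))$ for all of them and all gates. Put $\varepsilon:=\Delta^{2m+5}$. We define the vectors through the linear functionals that they represent:
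\[
\ip{a_j}u:=z_{v_j}+\varepsilon(2z_{q_m}-z_o),\qquad \ip hu:=\frac{z_o}{4N},\qquad\ip gu:=M\Delta^{2e(p)}\bigl(z_p-f(z)\bigr),
\]
where $g$ is the vector of the gate $z_p\ge f(z)$. The objective in \eqref{eq:hom} becomes
\begin{equation}\label{eq:cascade}
\sum_p\Delta^{2e(p)}\phi_p(z)-\varepsilon(2z_{q_m}-z_o)\sum_jD_j(U),
\end{equation}
where
\[
\phi_o:=\tfrac12z_o^2-\frac{n_D}{4N}z_o,\qquad\phi_{v_j}:=\tfrac12z_{v_j}^2-D_j(U)z_{v_j},\qquad
\phi_p:=\tfrac12z_p^2+M\sum_{f\in\mathcal F_p(U)}(f(z)-z_p)_+\quad\text{if }e(p)\ge1.
\]

\medskip\noindent\textbf{Step 3: Convergence to the intended solution.} Let $z$ minimize \eqref{eq:cascade}. We show by induction on depth that $z\to z^\circ$ as $\Delta\to0$. Fix $p$ and hold all other variables at their optimal values. Apart from $\Delta^{2e(p)}\phi_p$, the terms that involve $z_p$ are those of greater depth and the final term. They are convex and $\Lambda\Delta^{2e(p)+1}$-Lipschitz in $z_p$, for some $\Lambda$ that does not depend on $\Delta$. By Lemma \ref{lem:convex}, $z_p$ is within $2\Lambda\Delta$ of the minimizer of $\phi_p$ over $z_p$.

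At depth zero this minimizer is $z^\circ_p$. At positive depth, the induction hypothesis gives $f(z)\to f(z^\circ)<M$ for every $f\in\mathcal F_p(U)$. Once all these values are less than $M$, checking the subgradient shows that the minimizer of $\phi_p$ is $\max(\{0\}\cup\{f(z):f\in\mathcal F_p(U)\})$, whatever the multiplicities. This converges to $z_p^\circ$, which completes the induction.

\medskip\noindent\textbf{Step 4: The signs.} If $D_j(U)\ne0$, then $\ip{a_j}{u(U)}\to D_j(U)$. If $D_j(U)=0$, then $z_{v_j}-z_o-z_{r_j}\to-z_o^\circ<0$. So, for small $\Delta$, any terms coming from $\mathsf R_j$ vanish in a neighbourhood of $z$. The only other term in \eqref{eq:cascade} that involves $z_{v_j}$ is $z_{v_j}^2/2$, and hence $z_{v_j}=0$ exactly. By \eqref{eq:parity}, it follows that $\ip{a_j}{u(U)}/\varepsilon\to s(U)z^\circ_o\ne0$.

Since there are finitely many pairs $(U,j)$, one value of $\Delta$ makes all of these inner products non-zero with the signs in \eqref{eq:rule}. Rescale the vectors by a common factor so that they have norm at most one, and let $\gamma$ be the smallest of the resulting values $|\ip{a_j}{u(U)}|$.
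\end{proof}

\subsection{Proof of Lemma \ref{lem:decomp}}

\begin{proof}
For the first part, consider the leave-one-out error of each point. Drivers and gates contribute no errors, and the anchors contribute the first term of $B_n$. For a probe, $D_{j(i)}(S^{(i)})=D_{j(i)}-Y_i$. So a probe that is not pivotal is misclassified exactly when $Y_i(D_{j(i)}-Y_i)<0$.

On $G$ there are no pivotal probes in cell $0$. A pivotal probe in another cell has error indicator $(1-Y_is(S^{(i)}))/2$. Deleting it changes $\kappa$, by one, exactly when $Y_i=1$ and its cell is wired. In each case $-Y_is(S^{(i)})=s(S)\omega_i$, so the error indicator is $1/2+s(S)\omega_i/2$. Summing over $i$ proves the claim.

For the second part, the labels of the probes are independent fair signs, so the law of $S$ is preserved. The reversal replaces $D_0$ with $-D_0$ and leaves $G$, $B_n$ and $W_n$ unchanged. On $G$, cell $0$ is wired and $D_0\neq0$, so $\kappa(S)$ changes by one.

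For the third part, a pivotal probe is equally likely to have either label. Therefore
\[
\E[W_n]=\tfrac12\E[\omega_1]=\PP(\text{point $1$ is a pivotal probe with label $1$ in a wired cell }j\ge1)=0.01\,\PP(A),
\]
where $A$ is the event that, in a sample of size $n-1$, cell $1$ is wired and $D_1=0$.

Each of $\mathsf R_1$ and $\mathsf T_1$ has probability $0.01/K\ge0.01/N$. By looking for them in two disjoint groups of at least $N/3$ points, we see that cell $1$ is wired with probability at least $(1-e^{-1/300})^2$. Now condition on which points are equal to $\mathsf R_1$ and which to $\mathsf T_1$. Then $D_1$ is a sum of at most $2N$ independent symmetric steps in $\{-1,0,1\}$, each non-zero with probability
\[
\rho=\frac{0.02/K}{1-0.02/K}\le\frac1{49K}.
\]
Lemma \ref{lem:walk} with $\theta_0=\sqrt{K/N}$ shows that $D_1=0$ with conditional probability at least $0.3\sqrt{K/N}$. This gives the lower bound on $\E[W_n]$.

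It remains to bound $\PP(G^c)$. By Hoeffding's inequality, $S$ fails to be balanced with probability exponentially small in $N$. The driver and each essential gate have probability at least $0.01/(m+1)$, where $m\le1+\log_2N$. So the probability that one of them appears fewer than two times is at most
\[
(2m+3)(1+n)\exp\bigl(-0.01(n-1)/(m+1)\bigr)=o(N^{-1/2}).
\]
Finally, $\PP(|D_0|\le1)=O(N^{-1/2})$ by Lemma \ref{lem:walk} with $\rho=0.02$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}
We begin with the upper bound. The objectives \eqref{eq:svm} for $S$ and $S^{(i)}$ differ only in the loss of point $i$. Adding the two optimality inequalities shows that this loss is no larger under the fit to $S$ than under the fit to $S^{(i)}$. The hinge loss is strictly decreasing for margins below one. So if $g_S$ misclassifies point $i$, then so does $g_{S^{(i)}}$, and $\hat L_n$ is at least the training error of $g_S$.

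Let $V_n$ be the supremum, over halfspace classifiers, of the absolute difference between training error and error rate. We have shown that $(L_n-\hat L_n)_+\le V_n$. Hence
\[
\E|\hat L_n-L_n|=\E[\hat L_n-L_n]+2\E[(L_n-\hat L_n)_+]\le\E[L_{n-1}]-\E[L_n]+2\E[V_n].
\]
For a class of VC dimension $v$, the expected supremum deviation is at most an absolute constant times $\sqrt{v/n}$ \citep[Theorem 8.3.23]{Vershynin18}. Here $v\le d+1$. When we average over $N<n\le2N$, the first two terms telescope to at most $1/N$. Since also $|\hat L_n-L_n|\le1$, this proves the first part.

For the lower bound, take $K:=\min\{N,\lfloor(d-5)/4\rfloor\}$, so that $K\ge\min\{N,d\}/8$. Multiply the vectors of Lemma \ref{lem:program} by $\delta:=\min\{1/2,1/(16N\bar C)\}$. The resulting covariates have $3K+m+5\le d$ coordinates, and we pad them with zeros. By Lemmas \ref{lem:reduce} and \ref{lem:program}, on $G$ we have $L_n=L^*$ and the fits are regular, for all $C\in[200/N,\bar C]$. The first two parts of Lemma \ref{lem:decomp} now give
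\[
\E|\hat L_n-L_n|\ge\E\Bigl[\one_G\,\frac{|B_n-L^*+W_n|+|B_n-L^*-W_n|}2\Bigr]\ge\E[\one_G|W_n|].
\]
Since $|W_n|\le1$, the third part bounds this below by $(c_1\sqrt K-c_2)/\sqrt N$. This is at least $c_1\sqrt{K/N}/2$ once $d_0$ is large enough.
\end{proof}

\section{Proofs for Section \ref{sec:single}}

\subsection{Proof of Lemma \ref{lem:conc}}

\begin{proof}
The anchors contribute $0.3+O_\PP(n^{-1/2})$ to $B_n$. When $|D_0|\ge2$, which has probability tending to one, cell $0$ contributes $1/n$ times the number of its probes that carry the minority label. This is $0.01+O_\PP(n^{-1/2})$. The label of a probe is a fair sign independent of $D_{j(i)}-Y_i$, so each probe contributes $1/(2n)$ in expectation. The expected contribution of cells $1,\dots,K$ is therefore $0.01$. These three constants add up to $L^*$.

It remains to bound the variances of the contributions of cells $1,\dots,K$ to $nB_n$ and $nW_n$. The contribution of cell $j$ depends only on its probes and on whether it is wired. In absolute value it is at most the number of its probes. Replacing one observation with an independent copy affects at most two cells. The number of other probes in each of these cells is binomial with mean at most $0.04$, so the change has bounded second moment. By the Efron--Stein inequality, both variances are $O(n)$.
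\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

\begin{proof}
\textbf{Step 1: The distribution.} For each $\ell\ge1$, which we call a \emph{level}, take the vectors of Lemma \ref{lem:program} with $K=N=N_\ell$. Write $\R^{d_\ell}$ for the space that contains them and $\gamma_\ell$ for the constant in that lemma. The covariates will lie in the Hilbert space $\R\oplus\bigoplus_{\ell\ge1}\R^{d_\ell}$.

The anchors are as before. To generate a probe, driver or gate, draw a vector $\xi_\ell\in\R^{d_\ell}$ of that kind independently at each level, following Section \ref{sec:finite}, and use $\sum_\ell\delta_\ell\xi_\ell$ as its vector. We add one more family of gates. The \emph{switches} of level $\ell$ are the $2d_\ell$ gates whose vectors are $\pm\tfrac12$ times the coordinate vectors of $\R^{d_\ell}$. Each has probability $p_\ell/(2d_\ell)$, where $p_\ell:=2^{-\ell}/(100N_\ell)$. We reduce the probability of a driver by $\sum_\ell p_\ell\le0.01$.

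The Bayes risk is still $L^*$. The proofs of Lemmas \ref{lem:reduce}, \ref{lem:decomp} and \ref{lem:conc} use only that the driver probability is at least $0.01$. So these lemmas remain valid, with the switches ignored when we count the types at a given level.

We choose the $N_\ell$ recursively. Let $E_{n,\ell}$ be the event that $S$ is balanced and that, for every $k<\ell$, each switch of level $k$ appears at least $2+np_k/(8d_k)$ times. By the law of large numbers, we can choose $N_\ell>2N_{\ell-1}$ so that $\PP(E_{n,\ell})\ge1-1/\ell$ for all $n\ge N_\ell$. We take $N_1$ large enough for Lemmas \ref{lem:reduce} and \ref{lem:decomp}. None of this depends on the scales $\delta_\ell$.

Next choose $\theta_\ell\in(0,1]$ with $14N_\ell\sqrt{\theta_\ell}<\gamma_\ell$. Finally, choose $\delta_\ell\in(0,1/4]$ recursively so that
\begin{equation}\label{eq:scales}
\delta_\ell\le\frac{p_\ell}{16d_\ell},\qquad16\,n\bar C_n\delta_\ell\le1\ \text{ for all }n<N_{\ell+1},\qquad\delta_{\ell+1}\le\frac{\theta_\ell\delta_\ell}2.
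\end{equation}
Then $\sum_{k\ge\ell}\delta_k\le2\delta_\ell$ and $\sum_{k>\ell}\delta_k\le\theta_\ell\delta_\ell$. In particular, all probe, driver and gate vectors have norm at most $1/2$.

\medskip\noindent\textbf{Step 2: The earlier levels vanish.} Let $N_\ell\le n<N_{\ell+1}$ and $C\in[200/n,\bar C_n]$. Suppose that $E_{n,\ell}$ occurs, and let $U$ be $S$ or one of the $S^{(i)}$. By the first part of Lemma \ref{lem:reduce}, $(w_0,b)=(2,0)$ and $w'$ minimizes \eqref{eq:reduced}.

Consider one coordinate $t$ of $w'$ at a level $k<\ell$, with the other coordinates held fixed. By \eqref{eq:scales}, each of its two switches appears more than $2n\delta_k$ times in $U$. Together they add more than $Cn\delta_k|t|$ to the objective if $t\ne0$, and nothing if $t=0$. The other switches do not involve $t$, and the remaining loss terms are together $Cn\delta_k$-Lipschitz in $t$. Hence $t=0$.

Thus $w'$ lies in the span of the levels $k\ge\ell$, and it minimizes \eqref{eq:reduced} with all vectors projected onto that span. The projected probe and driver vectors have norm at most $2\delta_\ell$. By \eqref{eq:scales}, the second part of Lemma \ref{lem:reduce} applies to the projected problem and gives $\|w'\|\le1/4$. Consequently $g_U$ labels every point that is not a probe by $\sign(x_0)$. Taking $U=S$ gives $\PP(L_n=L^*)\ge1-1/\ell$, which proves the first claim.

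\medskip\noindent\textbf{Step 3: The later levels are negligible.} Now let $N_\ell\le n\le2N_\ell$, and let $G$ be the event of Section \ref{sec:finite} for the types at level $\ell$. Let $G'$ be the event that $G$ and $E_{n,\ell}$ occur and that $S$ contains no switch of a level $k\ge\ell$. Such a switch appears with probability at most $2N_\ell\sum_{k\ge\ell}p_k\le2^{-\ell}$. Hence $\PP(G')\to1$, uniformly in $n$.

On $G'$, Lemma \ref{lem:reduce} and the scaling property give $w'=C\delta_\ell\hat u$, where $\hat u$ solves \eqref{eq:hom} for the projected vectors divided by $\delta_\ell$. The switches in $U$ project to zero. Every other probe, driver or gate vector in this problem is the vector $\xi_\ell$ of Lemma \ref{lem:program} plus a perturbation of norm at most $\theta_\ell$. Let $u^\circ\in\R^{d_\ell}$ be the solution without these perturbations.

Comparing with $u=0$ shows that $\|\hat u\|,\|u^\circ\|\le4n$. At these two points the two objectives differ by at most $4n^2\theta_\ell$. So Lemma \ref{lem:convex} gives $\|\hat u-u^\circ\|\le3n\sqrt{\theta_\ell}$. Take a probe whose vector at level $\ell$ is $a_j$. Its prediction, divided by $C\delta_\ell^2$, differs from $\ip{a_j}{u^\circ}$ by at most
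\[
\|\hat u-u^\circ\|+\theta_\ell\|\hat u\|\le7n\sqrt{\theta_\ell}<\gamma_\ell.
\]
By Lemma \ref{lem:program}, its sign is given by \eqref{eq:rule}. Together with Step 2, this shows that the fits are regular on $G'$.

\medskip\noindent\textbf{Step 4: Conclusion.} By Lemmas \ref{lem:decomp} and \ref{lem:conc}, uniformly over $n\in[N_\ell,2N_\ell]$,
\[
\hat L_n=L^*+s(S)\,\E[W_n]+o_\PP(1),\qquad\E[W_n]\ge c_1.
\]
Reversing the labels of the probes whose cell at level $\ell$ is $0$ preserves the law of $S$ and the event $G'$, and it changes the sign of $s(S)$ on $G'$. So, conditionally on $G'$, the sign $s(S)$ is uniform. This proves the second claim with $c=c_1/2$.
\end{proof}

\section{Technical Lemmas}

Both results in this section are standard.

\begin{lemma}\label{lem:convex}
Let $\phi$ and $\tilde\phi$ be $1$-strongly convex functions on a Hilbert space, with minimizers $u$ and $\tilde u$. If $\tilde\phi-\phi$ is $\eta$-Lipschitz, then $\|u-\tilde u\|\le2\eta$. If $|\tilde\phi-\phi|\le\eta$ at both $u$ and $\tilde u$, then $\|u-\tilde u\|^2\le2\eta$.
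\end{lemma}

\begin{proof}
Strong convexity gives $\phi(\tilde u)-\phi(u)\ge\|u-\tilde u\|^2/2$ and $\tilde\phi(u)-\tilde\phi(\tilde u)\ge\|u-\tilde u\|^2/2$. Adding these, we get $\|u-\tilde u\|^2\le(\tilde\phi-\phi)(u)-(\tilde\phi-\phi)(\tilde u)$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $D$ be a sum of $k$ independent steps, each equal to $1$ with probability $\rho/2$, to $-1$ with probability $\rho/2$, and to $0$ otherwise, where $0<\rho\le1/2$. Then, for all $\theta_0\in(0,1]$,
\[
\PP(D=0)\ge\frac{\theta_0}\pi\Bigl(1-\frac{k\rho\theta_0^2}2\Bigr).
\]
Moreover, if $k\ge1$, then $\max_j\PP(D=j)\le1/\sqrt{k\rho}$.
\end{lemma}

\begin{proof}
The characteristic function of one step is $\varphi(\theta)=1-\rho(1-\cos\theta)\ge0$. By Fourier inversion,
\[
\max_j\PP(D=j)=\PP(D=0)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\theta)^k\,d\theta.
\]
For the lower bound, integrate $\varphi(\theta)^k\ge1-k\rho\theta^2/2$ over $|\theta|\le\theta_0$. For the upper bound, use $\varphi(\theta)\le\exp(-2\rho\theta^2/\pi^2)$ on $[-\pi,\pi]$.
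\end{proof}

\end{document}
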